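\documentclass[letterpaper,12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Three Variables Identify a Nonparametric Finite Mixture with Arbitrary Class-Independent Pairwise Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three conditionally independent measurements identify a nonparametric finite mixture. We show that conditional independence can be dropped. Every pair of measurements may interact through an arbitrary unknown function, provided the classes share these functions. The number of classes, their sizes and their distributions are then globally identified, under a strengthening of the usual linear independence condition for two of the variables. For $J$ continuous variables only the $J$-way interaction has to be excluded. For $n\times n\times n$ tables, generic identification holds up to $n^2/3-O(n)$ classes, which matches the degrees of freedom to leading order. Two applications, to diagnostic tests and to transformed normal mixtures, illustrate the conditions.
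\end{abstract}

\section{Introduction}

A nonparametric finite mixture divides a population into unobserved classes without prescribing the shape of the class distributions. In medicine, \citet{hz} used such a model to assess diagnostic tests when disease status is unknown. In psychology, \citet{ht} used one to classify children from repeated measurements. In economics, the classes stand for misclassified regressors \citep{hu} or for types of agent \citep{ks}.

Identification of these models usually rests on conditional, or local, independence. \citet{hz} showed that three conditionally independent variables identify two classes. \citet{amr} used the theorem of \citet{kruskal} to allow any number of classes, provided the class densities of each variable are linearly independent. \citet{bjr} developed corresponding estimators.

Conditional independence is often implausible, and its failure can bias estimates seriously \citep{vacek}. Adding a parametric dependence model does not remove the difficulty, because different dependence models may fit almost equally well and still give different answers \citep{ad}. The question is therefore whether the data can separate classes from dependence when neither has a known form.

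Several approaches to this question retain some conditional independence. The variables may form independent blocks \citep{amr,lg} or a Markov chain \citep{ks,hs}, or they may follow a graph with suitable missing edges \citep{sv,arsv,gmrs}. These results do not cover three variables that are all directly associated with one another. \citet{adxr} allow general dependence, but require the components to be well separated.

We answer the question when the dependence is common to the classes on the loglinear scale, as in the direct effects model of \citet{hag}. No edge needs to be missing, and the dependence need not be weak, smooth or parametric. The density is then the product of a pairwise factor and a mixture of product functions. We prove that this factorization is unique, by a divisibility argument in a ring generated by the two competing sets of components. The same uniqueness result turns local into global identification for contingency tables.

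Section \ref{sec:model} defines the model. Section \ref{sec:nonpar} gives the nonparametric results, and Section \ref{sec:tables} treats categorical variables. Sections \ref{sec:tests} and \ref{sec:normal} contain the applications. All proofs are in the appendices.

\section{Mixture model with pairwise dependencies}\label{sec:model}

Let $x$, $y$ and $z$ take values in $\sigma$-finite measure spaces $X$, $Y$ and $Z$. The model with $r$ classes has density
\begin{equation}\label{eq:model}
p(x,y,z)=e^{\psi_{12}(x,y)+\psi_{13}(x,z)+\psi_{23}(y,z)}\;T(x,y,z),
\qquad T=\sum_{k=1}^r f_k(x)g_k(y)h_k(z).
\end{equation}
The $f_k$, $g_k$ and $h_k$ are positive measurable functions, and the $\psi$ are real measurable functions. All of them are unknown, as is $r$. Setting the $\psi$ to zero gives conditional independence. Each of $x$, $y$ and $z$ may be a vector, so pairwise models for more than three variables are included by grouping.

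The posterior probability of class $k$ is $P_k=f_kg_kh_k/T$. Call two representations of $p$ \emph{equivalent} if they have the same $r$ and, after relabeling, the same $P_k$ almost everywhere. They then have the same class sizes $\int pP_k$ and the same class densities, which are proportional to $pP_k$. In particular, they have the same odds ratios within classes.

Two representations of one density, with mixture factors $T$ and $\tilde T$, satisfy
\begin{equation}\label{eq:Q}
Q:=\tilde T/T=A(x,y)\,B(x,z)\,C(y,z)
\end{equation}
for some positive functions $A$, $B$ and $C$. Conversely, if \eqref{eq:Q} holds, the $\psi$ can absorb the difference between $T$ and $\tilde T$. All information about the classes therefore lies in the three-way interaction of $\log p$.

\section{Nonparametric identifiability}\label{sec:nonpar}

\subsection{Three variables}

Call $f_1,\dots,f_r$ \emph{rich} if no finite product of nontrivial linear combinations of them vanishes almost everywhere. Equivalently, $X$ cannot be cut into finitely many pieces on each of which the functions are linearly dependent.

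Functions that are real analytic and linearly independent on some open ball are rich with respect to Lebesgue measure, whatever their values elsewhere. So are the functions $e^{\eta_kx}$ of a count $x\in\{0,1,2,\dots\}$ when the $\eta_k$ are distinct, since a nontrivial combination has fewer than $r$ real zeros. For two classes, richness says only that $f_2/f_1$ is not confined almost everywhere to finitely many values.

\begin{theorem}\label{thm:three}
Consider representations \eqref{eq:model} in which $(f_k)$ and $(g_k)$ are rich and $(h_k)$ is linearly independent. Any two such representations of the same density are equivalent.
\end{theorem}
\begin{proof}See Appendix \ref{app:three}.\end{proof}

The theorem is global and has no exceptional set of parameters. The third variable may be categorical with as few as $r$ levels.

\subsection{Role of the conditions}

Two variables cannot suffice, because $\psi_{12}$ then absorbs any mixture. An unrestricted three-way term would do the same in \eqref{eq:model}.

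Richness is needed for two variables. Let $y$ and $z$ be binary, let $t(x)>0$ be nonconstant, and let $\beta,\gamma>1$ be distinct. The factors
\[
T=1+t(x)\beta^y\gamma^z,\qquad \tilde T=1+t(x)\gamma^y\beta^z
\]
have the same $(y,z)$ odds ratio at every $x$. They therefore satisfy \eqref{eq:Q}, although their posteriors differ. Here all three families are linearly independent, and the first can be rich.

Linear independence of the $h_k$ cannot be weakened to pairwise nonproportionality, which would suffice under conditional independence. For real $x,y$, binary $z$ and distinct $c_0,c_1>0$, take
\[
T=(1+ae^{x+y})(1+c_ze^{x+y})=1+(a+c_z)e^xe^y+ac_ze^{2x}e^{2y}.
\]
For each $a>0$ this is a three-class factor with rich $(f_k)$ and $(g_k)$ and pairwise nonproportional $h_k$. Yet $\psi_{12}$ absorbs any change in $a$.

\subsection{Higher-order dependencies}

With more variables, more interactions can be left free. Write $x_{-j}$ for $(x_1,\dots,x_J)$ with $x_j$ omitted, and consider
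\begin{equation}\label{eq:high}
p(x_1,\dots,x_J)=\exp\Big\{\sum_{j=1}^J\psi_j(x_{-j})\Big\}\sum_{k=1}^r\prod_{j=1}^Jf_{jk}(x_j),\qquad f_{jk}>0.
\end{equation}
Posteriors and equivalence are defined as before.

\begin{theorem}\label{thm:high}
Let $J\ge3$. Consider representations \eqref{eq:high} in which, for each $j$, every nontrivial linear combination of $f_{j1},\dots,f_{jr}$ is nonzero almost everywhere. Any two such representations of the same density are equivalent.
\end{theorem}
\begin{proof}See Appendix \ref{app:high}.\end{proof}

For real analytic functions on connected open sets, the conditions of both theorems reduce to the linear independence assumed by \citet{amr}.

\section{Identifiability for categorical variables}\label{sec:tables}

A variable with finitely many levels is never rich when $r\ge2$, so tables need a separate result. Describe the classes by the posterior odds $u_k=P_k/P_1$, $k=2,\dots,r$, which are positive arrays of rank one. A statement holds \emph{generically} if it holds outside a proper algebraic subset of these parameters.

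\begin{theorem}\label{thm:table}
Let $X$, $Y$ and $Z$ be finite, each with at least $n\ge4$ levels, and suppose
\begin{equation}\label{eq:bound}
2\le r\le 2+\min\Big\{\frac{(n-3)^3}{3n-11},\ \frac{(n-4)(n-5)}2\Big\}.
\end{equation}
For generic $u_2,\dots,u_r$ and all $\psi$, every representation \eqref{eq:model} of the same table with at most $r$ classes is equivalent to the given one.
\end{theorem}
\begin{proof}See Appendix \ref{app:table}.\end{proof}

An $n\times n\times n$ table has $(n-1)^3$ three-way degrees of freedom, and the odds have $(r-1)(3n-2)$ parameters. Generic identification thus requires $r\le1+(n-1)^3/(3n-2)$. Both this bound and \eqref{eq:bound} equal $n^2/3-O(n)$; Table \ref{tab} compares them. Under conditional independence the parameter count allows $n^3/(3n-2)$ classes. Freeing all pairwise dependencies therefore costs only a vanishing fraction of the identifiable classes.

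\begin{table}[tb]\centering
\caption{Bounds on the number of generically identifiable classes in an $n\times n\times n$ table with all pairwise dependencies free.}\label{tab}
\begin{tabular}{lrrrrrrr}\hline
Levels ($n$)&4&6&8&10&20&50&100\\\hline
Identified by Theorem \ref{thm:table}&2&3&8&17&102&748&3160\\
Allowed by degrees of freedom&3&8&16&27&119&795&3257\\\hline
\end{tabular}
\end{table}

\section{Application 1: Diagnostic tests without a gold standard}\label{sec:tests}

Suppose two continuous markers and one binary test are recorded in a single population. Assume that the joint log density of disease status and the three measurements contains only main effects and two-variable terms, each of unknown form. This is \eqref{eq:model} with $r=2$, and the log odds of disease have the additive form $a(x)+b(y)+cz$.

The conditions of Theorem \ref{thm:three} say that $c\ne0$ and that neither $a$ nor $b$ is confined almost everywhere to finitely many values. Labeling the classes so that $c>0$, we obtain identification of the prevalence, the sensitivity and specificity of the test, and the ROC curves of both markers. No two of the measurements need to be independent given disease status.

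\section{Application 2: Normal mixtures on unknown scales}\label{sec:normal}

Let a vector $w$ have distribution $N(\mu_k,\Sigma)$ in class $k$, with $\Sigma$ nonsingular. Suppose each coordinate is observed only after an unknown increasing diffeomorphism. The quadratic form and the Jacobian are common to the classes, and the remaining factor is proportional to $\prod_je^{\eta_{kj}w_j}$, where $\eta_k=\Sigma^{-1}\mu_k$.

Suppose the coordinates can be split into three groups so that, within each group, the $r$ subvectors of the $\eta_k$ are distinct. Distinct exponentials are analytic and linearly independent, and richness is unaffected by a change of scale. Theorem \ref{thm:three} then identifies the classes. Uniqueness holds among all representations meeting the conditions of that theorem, including those that are not normal on any scale.

\section{Conclusion}

Latent classes can be separated from unrestricted class-independent dependence using three variables, the smallest possible number. Conditional independence thereby becomes a restriction within an identified model.

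The results have limits. They do not allow the interaction functions to differ between classes, and they do not provide an estimator or a rate of convergence. For tables, the largest identifiable number of classes is determined only to within $O(n)$.

\appendix

\section{Algebraic preliminaries}

Tensor products are over $\C$. We use the standard fact that a tensor product of two integral domains containing $\C$ is again a domain. We also use a theorem of \citet{ros}: a nowhere vanishing regular function on a product of irreducible complex varieties is a product of regular functions on the factors.

\begin{lemma}\label{lem:alg}
Let $K_1,\dots,K_J$ be the function fields of irreducible affine varieties $V_1,\dots,V_J$, and let $R=K_1\otimes\dots\otimes K_J$.
\begin{enumerate}
\item[(i)] $R$ is a Noetherian domain, and its units have the form $v_1\otimes\dots\otimes v_J$.
\item[(ii)] If $v\in K_j$ and $vF\subseteq F$ for a nonzero finite-dimensional subspace $F\subset K_j$, then $v$ is constant.
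\end{enumerate}
\end{lemma}
\begin{proof}
The ring $R$ is a localization of the coordinate ring of $\prod_jV_j$. A unit and its inverse are both regular on some product of nonempty open sets, so Rosenlicht's theorem applies. This gives (i). For (ii), multiplication by $v$ has an eigenvector $e\in F$, and $(v-\lambda)e=0$ in a field gives $v=\lambda$.
\end{proof}

The next lemma is the simplest case of Kruskal's theorem.

\begin{lemma}\label{lem:unique}
Let $J\ge3$ and $\sum_{k=1}^r\bigotimes_ja_{jk}=\sum_{k=1}^r\bigotimes_j\tilde a_{jk}$, where $a_{j1},\dots,a_{jr}$ are linearly independent for each $j$. Then the two sums have the same terms, up to order.
\end{lemma}
\begin{proof}
Contracting all factors after the second shows that the span of the $\tilde a_{1k}\otimes\tilde a_{2k}$ contains the $r$ independent tensors $a_{1k}\otimes a_{2k}$. Both lists are therefore bases of one space. The only rank-one elements of that space are multiples of the $a_{1k}\otimes a_{2k}$, so the bases agree up to order and scale. Comparing coefficients finishes the proof.
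\end{proof}

\section{Identification from three variables}\label{app:three}

We first prove a version without null sets. In it, $X$, $Y$ and $Z$ are arbitrary sets, and ``almost everywhere'' is read as ``everywhere''.

\begin{lemma}\label{lem:point}
Let $T$ and $\tilde T$ have $r$ and $\tilde r$ terms and satisfy the conditions of Theorem \ref{thm:three}. If \eqref{eq:Q} holds everywhere, then $r=\tilde r$ and, after relabeling, $\tilde P_k=P_k$ everywhere.
\end{lemma}
\begin{proof}
By symmetry, assume $\tilde r\le r$.

\emph{Step 1: the ring.} Take the Zariski closure in $\C^{r+\tilde r}$ of the points $(f(x),\tilde f(x))$, $x\in X$. It has finitely many irreducible components. Suppose each satisfied a nontrivial linear equation in the first $r$ coordinates. Taking real or imaginary parts of these equations and multiplying would contradict richness. So there is a component $V$ whose coordinates $f_1,\dots,f_r$ are linearly independent in its function field $K$.

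Let $X_0$ be the set of $x$ whose point lies in $V$. These points are dense in $V$. Define $W$, $L$ and $Y_0$ in the same way from $(g,\tilde g)$. The points from $X_0\times Y_0$ are dense in $V\times W$, so identities that hold on them hold in $R=K\otimes L$. By positivity, all $f_k\otimes g_k$ and $\tilde f_k\otimes\tilde g_k$ are units of $R$, and the elements
\[
T_z=\sum_kh_k(z)\,f_k\otimes g_k,\qquad \tilde T_z=\sum_k\tilde h_k(z)\,\tilde f_k\otimes\tilde g_k
\]
are nonzero.

\emph{Step 2: divisibility.} Fix $x_0\in X_0$, $y_0\in Y_0$ and $z_0\in Z$. By \eqref{eq:Q}, we have $Q(x,y,z)/Q(x,y,z_0)=\alpha_z(x)\beta_z(y)$, where
\[
\alpha_z(x)=\frac{Q(x,y_0,z)}{Q(x,y_0,z_0)},\qquad
\beta_z(y)=\frac{Q(x_0,y,z)}{Q(x_0,y,z_0)\,\alpha_z(x_0)}.
\]
These are ratios of products of linear forms with positive coefficients, so they are nonzero elements of $K$ and $L$. Hence in $R$,
\begin{equation}\label{eq:cross}
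\tilde T_z\,T_{z_0}=(\alpha_z\otimes\beta_z)\,T_z\,\tilde T_{z_0}.
\end{equation}
Thus $T_{z_0}$ divides $T_z\tilde T_{z_0}$ for every $z$. The vectors $h(z)$ span $\R^r$, so the unit $f_1\otimes g_1$ is a linear combination of the $T_z$. It follows that $T_{z_0}$ divides $\tilde T_{z_0}$. Since the $\tilde h_k$ are also independent, \eqref{eq:cross} gives the reverse divisibility. As $z_0$ was arbitrary, Lemma \ref{lem:alg}(i) yields
\begin{equation}\label{eq:assoc}
\tilde T_z=(v_z\otimes w_z)\,T_z\quad\text{for all }z,\qquad v_z\in K^\times,\ w_z\in L^\times.
\end{equation}

\emph{Step 3: matching the classes.} Let $F$ and $\tilde F$ be the spans of the $f_k$ and the $\tilde f_k$ in $K$. The right side of \eqref{eq:assoc} is a tensor of rank $r$ whose first factors span $v_zF$. The left side has $\tilde r\le r$ terms. So $\tilde r=r$ and $\tilde F=v_zF$ for every $z$. By Lemma \ref{lem:alg}(ii), $v_z/v_{z_0}$ is constant. The same holds for $w_z/w_{z_0}$.

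Therefore $\tilde T_z=c(z)(v\otimes w)T_z$, with fixed $v,w$ and nonzero scalars $c(z)$. In $K\otimes L\otimes\C^Z$ this reads
\[
\sum_k(\tilde f_k/v)\otimes(\tilde g_k/w)\otimes(\tilde h_k/c)=\sum_kf_k\otimes g_k\otimes h_k.
\]
By Lemma \ref{lem:unique}, the terms agree after relabeling. Dividing term $k$ by term 1 gives $\tilde P_k/\tilde P_1=P_k/P_1$ on $X_0\times Y_0\times Z$.

Now divide each of the six families by its first member, and move positive constants among $\tilde f_k$, $\tilde g_k$ and $\tilde h_k$. These operations preserve the posteriors and the form \eqref{eq:Q}. We may thus assume that all first members equal 1, that $\tilde f=f$ on $X_0$, that $\tilde g=g$ on $Y_0$, and that $\tilde h=h$ on $Z$.

\emph{Step 4: extension.} Fix any $x\in X$. Since $Q(x_0,\cdot,\cdot)=1$ on $Y_0\times Z$, equation \eqref{eq:Q} gives $Q(x,y,z)=a(y)b(z)$ there, with $a=Q(x,\cdot,z_0)\in L^\times$. So in $L$,
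\[
\sum_k\tilde f_k(x)h_k(z)\,g_k=a\,b(z)\sum_kf_k(x)h_k(z)\,g_k.
\]
As $z$ varies, each of the two sums spans $G=\mathrm{span}(g_k)$. Hence $aG=G$, and $a$ is constant by Lemma \ref{lem:alg}(ii). Comparing coefficients gives $\tilde f_k(x)=a\,b(z)f_k(x)$, and the case $k=1$ gives $a\,b(z)=1$. So $\tilde f=f$ on $X$. The same argument gives $\tilde g=g$ on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Replace the three measures by equivalent probability measures, and draw independent i.i.d.\ sequences $(x_i)$, $(y_j)$ and $(z_l)$ from them. Almost surely, \eqref{eq:Q} holds at every triple $(x_i,y_j,z_l)$.

An i.i.d.\ sequence of vectors in a finite-dimensional space almost surely spans the smallest subspace of full probability. Apply this to the vector of monomials in $f(x)$ of degree at most $d$, for each $d$. Almost surely, a polynomial in $f$ vanishes at all $x_i$ only if it vanishes almost everywhere. The same holds for the other five families. Richness and linear independence therefore pass to the sampled points.

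Lemma \ref{lem:point} now gives $r=\tilde r$. For a permutation $\pi$, let $E_\pi$ be the set on which $\tilde P_{\pi(k)}=P_k$ for all $k$. The lemma also shows that, almost surely, all the i.i.d.\ points $(x_i,y_i,z_i)$ lie in a single $E_\pi$. There are finitely many permutations, so some $E_\pi$ has probability one.
\end{proof}

\section{Identification with higher-order dependencies}\label{app:high}

\begin{lemma}\label{lem:gauss}
Let $A$ be a Noetherian domain and $K$ a field, both containing $\C$. Let $T=\sum_kc_k\otimes f_k\in A\otimes K$, where the $c_k$ are units and the $f_k$ are linearly independent. If $0\ne s\in A$ and $T$ divides $sw$ in $A\otimes K$, then $T$ divides $w$.
\end{lemma}
\begin{proof}
The module $A/sA$ has a finite filtration with quotients $A/\mathfrak p$, where $\mathfrak p$ is prime. Each $(A/\mathfrak p)\otimes K$ is a domain in which $T\neq0$. So multiplication by $T$ is injective on $(A/sA)\otimes K$. If $sw=Tv$, it follows that $v=sv'$, and then $w=Tv'$.
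\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $T$ and $\tilde T$ be the two mixture factors and let $Q=\tilde T/T$. Sample each variable as in the proof of Theorem \ref{thm:three}. It suffices to match the posteriors on the resulting grid.

By assumption, any $r$ sampled vectors $f_j(x_j)$ are almost surely linearly independent, and likewise any $\tilde r$ vectors $\tilde f_j(x_j)$. Choose a component $V_j$ of the Zariski closure of the sampled points $(f_j,\tilde f_j)$ that contains infinitely many of the draws. Call the set of these draws $X_j^0$. Both families are then linearly independent in the function field $K_j$. Put $R=\bigotimes_jK_j$.

Fix $x^0\in\prod_jX_j^0$. Since $Q$ is a product of functions that each omit one variable, its alternating product over the corners of a box is one. That is,
\[
Q(x)=\prod_{S\subsetneq\{1,\dots,J\}}Q(x_S,x^0_{S^c})^{(-1)^{J-|S|+1}}.
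\]
Clearing denominators gives $s\tilde T=s'T$ in $R$. Here $s$ and $s'$ are products of nonzero elements that each omit some $K_j$. Applying Lemma \ref{lem:gauss} to these elements one at a time shows that $T$ and $\tilde T$ divide each other. By Lemma \ref{lem:alg}(i),
\begin{equation}\label{eq:unit}
\tilde T=(v_1\otimes\dots\otimes v_J)\,T.
\end{equation}
This derivation is valid for any $J\ge2$.

The first factors on the two sides of \eqref{eq:unit} span spaces of dimensions $\tilde r$ and $r$, so $r=\tilde r$. Lemma \ref{lem:unique} then matches the terms. Normalizing as in Step 3 above, we may assume that $\tilde f_j=f_j$ on $X_j^0$ and that $f_{j1}=\tilde f_{j1}=1$ everywhere.

Fix any sampled $x_1$. On $\prod_{j\ge2}X_j^0$ we have $Q(x_1^0,\cdot)=1$. So $Q(x_1,\cdot)$ is a product of functions that each omit one of the remaining variables. Equation \eqref{eq:unit} for these $J-1$ variables gives
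\[
\sum_k\tilde f_{1k}(x_1)\bigotimes_{j\ge2}f_{jk}
=(w_2\otimes\dots\otimes w_J)\sum_kf_{1k}(x_1)\bigotimes_{j\ge2}f_{jk}.
\]
Each $w_j$ preserves the span of the $f_{jk}$ and is therefore constant. Comparing coefficients, with first coefficients equal to 1, gives $\tilde f_1(x_1)=f_1(x_1)$. The other variables are treated in the same way.
\end{proof}

\section{Jacobian and identification for contingency tables}\label{app:table}

Write $\theta=(u_2,\dots,u_r)$ and $T=1+\sum_{k\ge2}u_k$. Let $\mathcal P$ be the space of sums of functions of two variables. Class-independent terms enter the Jacobian only through their design columns, as noted for binary items by \citet{ov}. We can therefore eliminate the $\psi$ and study $\log T$ modulo $\mathcal P$. Equivalently, we study the rational map $\Lambda(\theta)$ that lists the alternating products of $T$ over all $2\times2\times2$ subtables.

The tangent space to the rank-one arrays at $fgh$ is $\mathcal T(fgh)=\{f'gh+fg'h+fgh'\}$. The differential of $\Lambda$ is injective exactly when
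\begin{equation}\label{eq:inj}
\sum_{k\ge2}\tau_k\in T\mathcal P,\quad \tau_k\in\mathcal T(u_k)
\qquad\Longrightarrow\qquad\text{all }\tau_k=0.
\end{equation}
We use the theorem of \citet{lick} in its tangent space form. If $N\ne3$ and $s(3N-2)\le N^3$, then the tangent spaces at $s$ generic rank-one $N\times N\times N$ arrays form a direct sum. For $s\le1$ this conclusion is trivial for every $N$.

\begin{lemma}\label{lem:jac}
Under \eqref{eq:bound}, condition \eqref{eq:inj} holds generically for a $b\times b\times b$ table with $b=n-1$.
\end{lemma}
\begin{proof}
Write $u_k=\lambda_kf_kg_kh_k$. The dimension of
\begin{equation}\label{eq:sum}
\mathcal T(f_2g_2h_2)+\dots+\mathcal T(f_rg_rh_r)+T\mathcal P
\end{equation}
is at most $(r-1)(3b-2)+\dim\mathcal P$. At positive parameters, equality is equivalent to \eqref{eq:inj}. This dimension is the rank of a matrix that is polynomial in the parameters. It therefore suffices to attain equality at one real parameter value, which need not be positive.

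Label the levels by distinct numbers $t_1,\dots,t_b$, and put $\omega(t)=\prod_i(t-t_i)$. Arrays are then polynomials in $x,y,z$ modulo $\omega(x)$, $\omega(y)$ and $\omega(z)$. In the monomial basis, $\mathcal P$ is spanned by the monomials not divisible by $xyz$, and the matrix is also polynomial in the $t_i$. A minor that is nonzero at $t_1=\dots=t_b=0$ remains nonzero for nearby distinct $t_i$. So we may work in $\R[x,y,z]/(x^b,y^b,z^b)$.

Take $f_2g_2h_2=xyz$ and $\lambda_2=-1$. For $k\ge3$ take $\lambda_k=0$ and generic $f_k,g_k,h_k$. Then $T=1-xyz$ is invertible, so it is enough to show that the sum \eqref{eq:sum} is direct. Suppose $w=\sum_k\tau_k=(1-xyz)q$ with $q\in\mathcal P$. The coefficients of $w$ satisfy
\begin{equation}\label{eq:coef}
w_{ijl}=0\quad(i,j,l\ge2),\qquad w_{1jl}+w_{0,j-1,l-1}=0\quad(j,l\ge3).
\end{equation}
Every monomial of $\tau_2$ has at least two exponents equal to 1, so $\tau_2$ does not enter \eqref{eq:coef}.

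The coefficients with $i,j,l\ge2$ form an array of side $N=n-3$. By \eqref{eq:bound}, Lickteig's theorem applies with $s=r-2$; when $N=3$, the second term in \eqref{eq:bound} gives $s\le1$. Hence this part of each $\tau_k$ vanishes, and for $k\ge3$,
\[
\tau_k=(\alpha_k+\alpha_k'x)g_kh_k+f_k(\beta_k+\beta_k'y)h_k+f_kg_k(\gamma_k+\gamma_k'z).
\]
With $g_{kj}$ and $h_{kl}$ denoting coefficients, the second part of \eqref{eq:coef} becomes
\[
\sum_{k\ge3}\big(\alpha_k'\,g_{kj}h_{kl}+\alpha_k\,g_{k,j-1}h_{k,l-1}\big)=0,\qquad 3\le j,l\le b-1.
\]
This is a linear relation among $2(r-2)$ square matrices of order $m=n-4$. For $g_k=y^j$ and $h_k=z^l$, the two matrices of class $k$ are the indicators of the cells $(j,l)$ and $(j+1,l+1)$. The diagonals of an $m\times m$ grid contain
\[
\lfloor m/2\rfloor+2\sum_{1\le i<m}\lfloor i/2\rfloor=m(m-1)/2\ge r-2
\]
disjoint pairs of this kind. So the matrices are independent for some, and hence for generic, $g_k$ and $h_k$. Thus $\alpha_k=\alpha_k'=0$, and by symmetry $\tau_k=0$ for $k\ge3$.

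Finally, $\tau_2=(1-xyz)q$ forces $q$ to be a combination of $yz$, $xz$ and $xy$. The monomials $xy^2z^2$, $x^2yz^2$ and $x^2y^2z$ are nonzero because $b\ge3$, and they do not occur in $\tau_2$. So $q=0$ and $\tau_2=0$.
\end{proof}

It remains to pass from local to global identification. The idea of doing so by leaving out one level parallels the result of \citet{tan} that a graph which stays rigid after any vertex deletion is globally rigid.

\begin{proof}[Proof of Theorem \ref{thm:table}]
Call $\theta$ \emph{regular} if \eqref{eq:inj} holds on every subtable with $n-1$ levels of each variable. By Lemma \ref{lem:jac}, generic $\theta$ is regular. Such subtables cover the full table, and also any table obtained by deleting one level. So at a regular point, \eqref{eq:inj} holds on all these tables.

We use standard facts on dimension and smooth selection for semialgebraic sets \citep{bcr}. The irregular points, and hence their images under $\Lambda$, have smaller dimension than the parameter space. Since $\Lambda$ has finite fibers on the regular set, a generic $\theta$ shares its value of $\Lambda$ only with regular points. Suppose generic uniqueness among $r$-class models failed. Then on some open set there would be a smooth map $\theta\mapsto\tilde\theta$ between regular points, with $\Lambda(\tilde\theta)=\Lambda(\theta)$ and with $\tilde\theta$ never equivalent to $\theta$. Its differential is injective because that of $\Lambda$ is.

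Fix a point $\theta^*$ of this open set and a cell $(x_1,y_1,z_1)$. Choose levels $x_0\ne x_1$, $y_0\ne y_1$ and $z_0\ne z_1$. In both models, use the coordinates $u_k=f_kg_kh_k$ with $f_k(x_0)=g_k(y_0)=1$. Let
\[
\xi=(f_k(x_1))_{k\ge2},\qquad \eta=(g_k(y_1))_{k\ge2},\qquad \zeta=(h_k(z_1))_{k\ge2}
\]
vary in small open boxes around their values at $\theta^*$, and hold all other coordinates fixed.

Varying $\xi$ does not change the table with level $x_1$ deleted. By regularity of $\tilde\theta$, every coordinate of $\tilde\theta$ other than $\tilde f(x_1)$ then has derivative zero. The same holds for $\eta$ and $\zeta$. Consequently
\[
\tilde f(x_1)=\tilde\xi(\xi),\qquad\tilde g(y_1)=\tilde\eta(\eta),\qquad\tilde h(z_1)=\tilde\zeta(\zeta),
\]
and the other coordinates of $\tilde\theta$ are constant. These three maps have injective differentials, so their images are open in $\R^{r-1}$.

Equality of the alternating products on $\{x_0,x_1\}\times\{y_0,y_1\}\times\{z_0,z_1\}$ expresses
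\[
\frac{1+\sum_k\tilde\xi_k(\xi)\,\tilde\eta_k(\eta)\,\tilde\zeta_k(\zeta)}{1+\sum_k\xi_k\eta_k\zeta_k}
\]
as a product of seven factors, each depending on at most two of $\xi$, $\eta$ and $\zeta$. An open set is not covered by finitely many hyperplanes, so the families $(1,\xi)$, $(1,\tilde\xi)$, and so on are all rich. Apply Lemma \ref{lem:point} with the three boxes as $X$, $Y$ and $Z$. It gives a permutation $\pi$ such that $\tilde P_{\pi(k)}=P_k$ at the cell $(x_1,y_1,z_1)$, throughout the boxes.

We claim that $\pi$ does not depend on the cell. Starting from $\theta^*$, multiply slice $x_1$ of $u_k$ by $e^{t_k}$, where $t_1=0,t_2,\dots,t_r$ are small and distinct. Only $\tilde f(x_1)$ changes in the other model. So $\log\tilde u_k$ changes by one amount $d_k$ in all cells of that slice, where $\tilde u_1=1$. Equality of posteriors gives $d_{\pi(k)}-t_k=c$ for all $k$, with $c=\sum_k(d_k-t_k)/r$. This determines $\pi$ from $x_1$ alone. Likewise $\pi$ is determined by $y_1$ alone, which proves the claim. Hence $\theta^*$ is equivalent to its image, a contradiction.

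Finally, a representation with fewer than $r$ classes becomes one with $r$ classes when a class is split into proportional copies. It would then be equivalent to $\theta$. This is impossible for generic $\theta$, which has no two proportional classes.
\end{proof}

\end{document}
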